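\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\begin{document}

\title{Convergence of the Cross Curvature Flow of 3-manifolds with Negative Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The evolution equation}

We study the long time behavior of the cross curvature flow (XCF) on a closed
3-manifold with negative sectional curvature. Chow and Hamilton \cite{CH}
conjectured that this flow exists for all time and converges, after rescaling,
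to a hyperbolic metric. We shall prove the convergence part of the conjecture,
for arbitrary initial metrics, unless the curvature degenerates in one
specific way faster than every power of $t$. We do not prove long time
existence. Short time existence is established in \cite{CH}, \cite{Buckland}.
Convergence was proved by Knopf and Young \cite{KY} for metrics close to a
hyperbolic one, and by Andrews, Chen, Fang and McCoy \cite{ACFM} for metrics
whose universal cover is a hypersurface in Minkowski space.

Let $(M,g)$ be a closed connected 3-manifold with negative sectional curvature.
We regard the Einstein tensor $P_{ij}=R_{ij}-\frac12Rg_{ij}$ as an endomorphism,
and write $g$ also for the identity. The eigenvalues of $P$ are
$\lambda_1\geq\lambda_2\geq\lambda_3>0$, and the sectional curvatures at a point
fill the interval $[-\lambda_1,-\lambda_3]$. The cross curvature tensor is
$h=(\det P)P^{-1}$, and the XCF is
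\[
\frac{\partial}{\partial t}g_{ij}=2h_{ij}.
\]

\begin{theorem}\label{main}
Let $g(t)$, $0\leq t<\infty$, be a smooth solution of the XCF with negative
sectional curvature on a closed $3$-manifold. Then exactly one of the following
holds.
\begin{enumerate}
\item The metrics $g(t)/(2\sqrt t)$ converge in $C^\infty$ to a metric of
constant curvature $-1$.
\item There are points $x_i$ and times $t_i\to\infty$ such that
\[
\lambda_1(x_i,t_i)>t_i^{\,i}\qquad\text{and}\qquad\lambda_3(x_i,t_i)<t_i^{-i}.
\]
\end{enumerate}
In the first case the error is $O(t^{-1/10})$ in every $C^j$ norm.
\end{theorem}

\begin{corollary}
Such a solution converges smoothly to a hyperbolic metric after rescaling if,
for some $N$ and all large $t$, any one of the following holds on $M$: the
sectional curvature is at least $-t^N$; the sectional curvature is at most
$-t^{-N}$; the ratio $\lambda_1/\lambda_3$ is at most $t^N$.
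\end{corollary}

For comparison, the curvature of the hyperbolic solution is of order
$t^{-1/2}$. Nothing is assumed about the volume, diameter or injectivity
radius. The proof uses neither the Ricci flow nor geometrization, so it also
produces the hyperbolic metric.

The two alternatives are clearly exclusive. From now on we suppose that the
second fails, so that there is $N\geq1$ with
\begin{equation}\label{hyp}
\lambda_1\leq t^N\quad\text{or}\quad\lambda_3\geq t^{-N}
\quad\text{at each point, for all large }t.
\end{equation}
This is used only in Section 5. We pass to a double cover to make $M$
orientable. Since $g(t)$ is increasing and there are no conjugate points, the
injectivity radius is nondecreasing. After a parabolic rescaling it is at least
$10$ for all $t$. We write $|E|$ for the volume of a set $E$. Positive constants
$c,C$ may depend on the solution but not on $t$, and numerical constants are
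called universal.

\section{Evolution of the Einstein tensor}

Put
\[
H=\tr h,\qquad p=(\det P)^{1/3},\qquad q=\frac{3}{\tr P^{-1}}=\frac{3p^3}{H}.
\]
Then $\lambda_3\leq q\leq\min(p,3\lambda_3)$ and $H\geq3p^2$. Let
$\square=P^{ij}\nabla_i\nabla_j$, let $|\nabla u|_P^2=P^{ij}\nabla_iu\nabla_ju$, and let
\[
L=\frac{\partial}{\partial t}-\square+H.
\]
Since $\nabla_iP^{ij}=0$ and $\partial_t\,d\mu=H\,d\mu$, we have
$\frac{d}{dt}\int u\,d\mu=\int Lu\,d\mu$. We omit $d\mu$ from now on.

\begin{lemma}
Let $\mathcal N^{ij}=\nabla_\ell P^{ik}\nabla_kP^{j\ell}$ and
$Z^k=P_i^{\ell}\nabla_\ell P^{ik}$. As an endomorphism, $P$ satisfies
\begin{equation}\label{evol}
\Big(\frac{\partial}{\partial t}-\square\Big)P=-\mathcal N-2p^3g,
\qquad L(\tr P)=-\dv Z+3p^3.
\end{equation}
\end{lemma}

\begin{proof}
By \cite{CH},
\[
\partial_tP^{ij}=\nabla_k\nabla_\ell(P^{k\ell}P^{ij}-P^{ik}P^{j\ell})-p^3g^{ij}-HP^{ij}.
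\]
Commuting derivatives gives $\nabla_k\nabla_\ell P^{ik}=3h^i_\ell-H\delta^i_\ell$.
Hence $\partial_tP^{ij}=\square P^{ij}-\mathcal N^{ij}-4p^3g^{ij}$, and lowering an
index adds $2hP=2p^3g$. The same commutation gives
$\dv Z=\tr\mathcal N+9p^3-H\tr P$, which yields the second formula.
\end{proof}

At a point, take an orthonormal frame which diagonalizes $P$ and define the
matrices $X^1,X^2,X^3$ by
\[
X^i_{kj}=\Big(\frac{\lambda_k}{\lambda_i\lambda_j}\Big)^{1/2}\nabla_kP_{ij}.
\]
They are trace-free by the Bianchi identity, and
$\mathcal N_{ii}=\lambda_i\tr (X^i)^2$. Let $h_i=p^3/\lambda_i$ and $\theta_i=h_i/H$, so
that $\sum\theta_i=1$. Set
\[
Q=\sum_i\big(|X^i|^2-\tr (X^i)^2\big)=\frac12\sum_{i,j,k}(X^i_{kj}-X^i_{jk})^2,
\qquad S=\sum_i\theta_i|X^i|^2 .
\]
For a small universal $\alpha>0$, fixed in the next proof, let $r=p^{1-\alpha}q^\alpha$ and
\[
\Phi=\tr P-\frac32(p+r),\qquad W=pQ+rS+p(H-3p^2).
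\]
Note that $q\leq r\leq p$, so $0\leq\tr P-3p\leq\Phi\leq\tr P$. The integral of
$\Phi$ is a modification of the functional $J$ of \cite{CH}. The extra term $r$
makes the dissipation $W$ control all of $\nabla P$ where the curvature is pinched.

\begin{lemma}\label{ineq}
The following hold with universal constants.
\begin{enumerate}
\item $L\Phi\leq-\dv Z-cW$.
\item $Lp\geq p^3$ and $L(p^{3/2})\geq0$.
\item If $\varphi(p)$ satisfies $|\varphi|+p|\varphi'|+p^2|\varphi''|\leq Kp$, then
\[
|L\varphi-(3\varphi-2p\varphi')p^2|\leq CKW.
\]
\item $|\nabla q|^2\leq3W$ and $p|\nabla\log p|_P^2\leq W$. Moreover $W\geq p^3$ where
$q\leq\frac34p$, and $W\geq c|\nabla P|^2$ where $\lambda_1\leq3\lambda_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
From (\ref{evol}) we get $(\partial_t-\square)\log\det P=Q-2H$. Also
\[
|\nabla\log\det P|_P^2=\sum_k\Big(\sum_{i\neq k}(X^i_{ki}-X^i_{ik})\Big)^2\leq2Q .
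\]
If a dot denotes the derivative with respect to $\log\det P$, then
\[
L\varphi=\dot\varphi\,Q-\ddot\varphi\,|\nabla\log\det P|_P^2+(\varphi-2\dot\varphi)H .
\]
This gives the second and third statements, and more precisely
\begin{equation}\label{Lp}
Lp\geq p^3+\frac19pQ+\frac13p(H-3p^2).
\end{equation}
Next, $|\nabla\log q|_P^2\leq\sum_{i,k}\theta_i(X^i_{ki})^2\leq S$. The fourth statement
now follows from the definitions. Differentiating $\tr P^{-1}$ gives
\begin{align*}
(\partial_t-\square)\log q
&=\sum_i\theta_i\big(2|X^i|^2-\tr(X^i)^2\big)-|\nabla\log q|_P^2-2\sum_i\theta_ih_i\\
&\geq\sum_i\theta_i\Big(|X^i|^2-\tr(X^i)^2+\sum_k\sum_{j\neq i}(X^i_{kj})^2\Big)-2\sum_i\theta_ih_i .
\end{align*}
The last bracket is nonnegative. It vanishes only if $X^i$ is symmetric with a
single nonzero column, and a trace-free matrix of this kind is zero. So the
bracket is at least $c|X^i|^2$. Since
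$|\nabla\log r|_P^2\leq\frac5{18}Q+5\alpha^2S$, for small $\alpha\leq\frac19$ we obtain
\[
Lr\geq c\,rS+r\Big[\frac H3-2\alpha\Big(\sum_i\theta_ih_i-\frac H3\Big)\Big].
\]
Write $H=3p^2x$ with $x\geq1$, so that $r=px^{-\alpha}$. From
$\sum_{i<j}h_ih_j\geq3p^4$ we get $\sum\theta_ih_i-H/3\leq2p^2(x-x^{-1})$. Hence the
last term is at least
\[
p^3x^{-\alpha}\big[(1-4\alpha)x+4\alpha x^{-1}\big]\geq p^3x^{1-9\alpha}\geq p^3 .
\]
Together with (\ref{evol}) and (\ref{Lp}) this proves the first statement.
\end{proof}

Let $D(t)=\int_MW$. We conclude that
\begin{equation}\label{diss}
\int_M\Phi\leq C,\qquad\int_0^\infty D(t)\,dt<\infty .
\end{equation}

\section{A bound for the volume of the Einstein tensor}

The volume of the Einstein tensor is $I(t)=\int_Mp^{3/2}$. It is nondecreasing,
as was shown in \cite{CH}.

\begin{proposition}\label{growth}
The function $I(t)$ is bounded, and for $t\geq1$
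\[
c\,t^{1/4}\leq\int_Mp\leq C\,t^{1/4},\qquad\int_0^t\!\!\int_Mp^3\leq C\,t^{1/4}.
\]
\end{proposition}

We use the Sobolev inequality of Hoffman and Spruck \cite{HS}. In a complete
3-manifold of nonpositive curvature and injectivity radius at least $10$, there
are universal $C$ and $v_0\in(0,1]$ such that $\|f\|_{3/2}\leq C\|\nabla f\|_1$ for
compactly supported $f$ with $|\{f\neq0\}|\leq v_0$. On the universal cover the
volume restriction is not needed. For such $f$ it follows that
\begin{equation}\label{sob}
\|f\|_6\leq C\|\nabla f\|_2,\qquad\int f^2\leq C\,|\{f\neq0\}|^{2/3}\int|\nabla f|^2 .
\end{equation}

\begin{lemma}\label{high}
If $A>0$ and $|\{p>A\}|\leq v_0$, then with a universal constant
\[
\int_{\{p>2A\}}p^2\leq C(1+A^{-1})\int_{\{p>A\}}W .
\]
\end{lemma}

\begin{proof}
Suppose $p>2A$. If $q\leq\frac34p$ then $p^2\leq W/A$. Otherwise $p\leq4(q-A)$, and we
apply (\ref{sob}) to $(q-A)_+$, using $|\nabla q|^2\leq3W$.
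\end{proof}

\medskip
\begin{proof}[Proof of Proposition \ref{growth}]
Fix a smooth nondecreasing function $\varphi(x)$ which equals $x^{3/2}$ for $x\leq2$
and is constant for $x\geq3$. For $A\geq1$ let $V(t)=\int\varphi(p/A)$, so that
$|\{p>A\}|\leq V$. By Lemmas \ref{ineq} and \ref{high},
\[
V'\leq CD+C\int_{\{p>2A\}}p^2\leq C_0D\qquad\text{whenever }V\leq v_0,
\]
where $C_0$ is universal. Choose $t_0$ with $C_0\int_{t_0}^\infty D<v_0/2$, and then $A$
with $V(t_0)<v_0/2$. Then $V\leq v_0$ for all $t\geq t_0$, and Lemma \ref{high} gives
$I\leq C+CD$. Since $\liminf D=0$ and $I$ is monotone, $I$ is bounded.

Now let $A=t^{-1/2}$, and let $\varphi(p)$ be $0$ for $p\leq A$ and $p$ for $p\geq2A$,
with $K$ universal in Lemma \ref{ineq}. Then
$L\varphi\geq p^3-CW-Cp^3\mathbf 1_{\{p<2A\}}$. We have $\int\varphi\leq CA^{-1/2}I$ and
$\int_{\{p<2A\}}p^3\leq CA^{3/2}I$. Integrating over $[0,t]$ gives
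$\int_0^t\int p^3\leq Ct^{1/4}$. The upper bound for $\int p$ follows from
$\frac d{dt}\int\tr P=3\int p^3$. The lower bound follows from
$\frac d{dt}\int p\geq\int p^3\geq I(0)^4(\int p)^{-3}$.
\end{proof}

\begin{lemma}\label{balls}
For concentric balls of radii $\rho\leq R\leq8$ we have
\[
\frac{4\pi}3\rho^3\leq|B_\rho|\leq C\rho^3,\qquad
\frac1\rho\int_{B_\rho}\tr P\leq\frac1R\int_{B_R}\tr P .
\]
\end{lemma}

\begin{proof}
For a surface with unit normal $\nu$, second fundamental form $\II$ and Gauss
curvature $K_\Sigma$, the Gauss equation gives
\begin{equation}\label{gauss}
2\det\II-\Ric(\nu,\nu)=2K_\Sigma+\tr P+P(\nu,\nu).
\end{equation}
So the area $a(\rho)$ of $\partial B_\rho$ satisfies
$a''\leq8\pi+2\int_{\partial B_\rho}\tr P$. Therefore
\[
|B_8|\leq C+C\int_{B_8}(\Phi+3p)\leq C+CI^{2/3}|B_8|^{1/3},
\]
and $|B_8|\leq C$. By volume comparison $|B_\rho|/\rho^3$ is nondecreasing, which
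gives the first statement. If $d$ is the distance from the center, then
$\square(d^2/2)\geq\tr P$. Integrating gives
$\int_{B_\rho}\tr P\leq\rho\int_{\partial B_\rho}\tr P$, which is the second statement.
\end{proof}

\section{A capacity estimate}

We have no lower bound for the injectivity radius at the natural length scale
$t^{1/4}$. The following estimate takes its place. It says that $M$ has no neck
of capacity much less than $1/\log t$.

\begin{proposition}\label{neck}
There is $c_1>0$ with the following property for all large $t$. Let
$f:M\to[0,1]$ be Lipschitz, with
\[
\int|\nabla f|^2\leq e\leq\frac{c_1}{\log t},\qquad|\{f<1\}|\leq t^2,\qquad
|\{f\leq\tfrac1{10}\}|\geq1 .
\]
Then $|\{f\geq\frac9{10}\}|\leq Ce$.
\end{proposition}

This follows from three lemmas. The first smooths $f$ at unit scale.

\begin{lemma}\label{smooth}
If $\int|\nabla f|^2\leq e$, there is a Lipschitz function $v$ with
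\[
\|f-v\|_2^2+\|\nabla v\|_2^2+\|\nabla v\|_\infty^2\leq Ce .
\]
\end{lemma}

\begin{proof}
Let $a(z)$ be the Euclidean mean of $f\circ\exp_z$ over the unit ball of $T_zM$,
and let $\delta(x)=\int_{B_3(x)}|\nabla f|$. By Lemma \ref{balls},
$\|\delta\|_\infty^2+\|\delta\|_2^2\leq Ce$. The exponential map does not decrease
areas or volumes. So the coarea formula and the Euclidean Poincar\'e inequality
show that, for each $z\in B_2(x)$, the set $\{|f-a(z)|\leq C\delta(x)\}\cap B_3(x)$
has volume at least $1$. The values of $a$ on $B_2(x)$ fill an interval, and
values more than $2C\delta(x)$ apart give disjoint sets. Since $|B_3(x)|\leq C$, the
oscillation of $a$ on $B_2(x)$ is at most $C\delta(x)$.

Take a maximal $1$-separated set $\{x_i\}$ and a partition of unity $\vartheta_i$
subordinate to the balls $B_2(x_i)$. By Lemma \ref{balls} the overlap is bounded,
and we may assume $|\nabla\vartheta_i|\leq C$. Then $v=\sum a(x_i)\vartheta_i$ satisfies
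$|\nabla v|+|v-a|\leq C\delta$. Finally, integration along radial geodesics gives
\[
|f(x)-a(x)|\leq C\int_{B_1(x)}\frac{|\nabla f|}{d(x,\cdot)^2}.
\]
This kernel has bounded integral in each variable, so $\|f-a\|_2^2\leq Ce$.
\end{proof}

\medskip
The second lemma uses the level set method of Stern \cite{Stern}, which was
applied to $p$-harmonic functions in \cite{AMMO}. Our curvature bounds are only
integral, so we choose an equation which forces the gradient to be small.

\begin{lemma}\label{torus}
Let $B^0,B^1$ be disjoint closed unit balls. Suppose that a Lipschitz function
$v$ equals $0$ on $B^0$ and $1$ on $B^1$, and that
$\|\nabla v\|_2^2+\|\nabla v\|_\infty^2\leq e$. If $e$ is less than a constant
independent of $t$, then there is a continuous $u:M\to[0,1]$ with the same values
on $B^0$ and $B^1$ and with $\int|\nabla u|^2\leq4e$, such that some level set
$\{u=z\}$ with $\frac13<z<\frac23$ has a component which is a sphere or a torus
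separating $B^0$ from $B^1$.
\end{lemma}

\begin{proof}
Let $\sigma\in(0,1)$, let $n\geq6$ be even, and put $F(s)=s+\sigma(s/\sigma)^{n-1}$. Let
$u$ minimize $\int_M\int_0^{|\nabla u|}F$ among functions with the given values on
the balls. It is continuous and takes values in $[0,1]$. Outside the balls it is
smooth \cite{LU}, and it solves $\dv(F(s)\nu)=0$, where $s=|\nabla u|$ and
$\nu=\nabla u/s$. Testing with $u-v$ gives $\int Fs\leq\int F|\nabla v|$. Assume
$\sqrt e\leq\sigma/4$. Treating $s\geq\sigma/2$ and $s<\sigma/2$ separately, we find
$F|\nabla v|\leq\frac12Fs+2|\nabla v|^2$. Thus
\begin{equation}\label{energy}
\int Fs\leq4e,\qquad\int s^2\leq4e,\qquad\int s^3\leq4\sigma e .
\end{equation}

At a regular point let $\eta$ be the mean curvature of the level set. The
equation says that $s\eta=-k\,u_{\nu\nu}$, where $k=sF'/F\geq1$. Put
$s_\epsilon=(s^2+\epsilon)^{1/2}$ and
\[
Y=\frac{\Delta u\,\nabla u-\nabla_{\nabla u}\nabla u}{s_\epsilon},\qquad
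B=|\nabla^{\top}s|^2+k\,u_{\nu\nu}^2 ,
\]
where $\nabla^\top$ is the gradient along the level set. The numerator of $Y$ has
divergence
\[
(\Delta u)^2-|\nabla^2u|^2-\Ric(\nabla u,\nabla u)=s^2\big(2\det\II-\Ric(\nu,\nu)\big)-2B,
\]
and its inner product with $\nabla s$ is $-sB$. Hence
\[
\dv Y\leq\frac{s^2\big(2\det\II-\Ric(\nu,\nu)\big)-B}{s_\epsilon}.
\]
For small $s$ we have $k\leq2$, and then $2s^2\det\II\leq\frac12k^2u_{\nu\nu}^2\leq B$.
At almost every critical point $\nabla^2u=0$, so $\dv Y=0$ there. It follows that
$\dv Y\leq C's$ almost everywhere on $\{\frac13\leq u\leq\frac23\}$, with $C'$
independent of $\epsilon$.

Fix a smooth $\psi\geq0$ supported in $(\frac13,\frac23)$ with $\int\psi=1$. Integrate
$\psi(u)\dv Y$ by parts and let $\epsilon\to0$. The coarea formula, Fatou's lemma,
(\ref{gauss}) and the Gauss--Bonnet theorem give
\[
-\int\psi'(u)\,s^2\eta\leq4\pi\int\psi(z)\,\chi(\{u=z\})\,dz+2\int\psi(u)\,s\tr P .
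\]
The function $G(s)=s^2+2F(s)\int_s^\infty\tau F(\tau)^{-1}d\tau$ satisfies
$G-G'F/F'=s^2$. So the locally Lipschitz field $G(s)\nu$ has divergence $s^2\eta$,
and the left side equals $\int\psi''(u)\,Gs$. We have $G\leq9\sigma s$ for $s\leq\sigma$
and $G\leq5s^2$ for $s\geq\sigma$, so $G\leq9\sigma F$. Using (\ref{energy}) and
$\tr P\leq\Phi+3p$, we obtain
\[
-\int\psi(z)\chi(\{u=z\})\,dz\leq C\Big(\sigma e+\sigma\int\Phi
+2^{-n}\frac e\sigma\max_M\Phi+I^{2/3}(\sigma e)^{1/3}\Big).
\]
Choose $\sigma$ small, independently of $t$, and then $n$ large, depending on $t$.
The right side is then less than $1$. So some regular level has $\chi\geq0$, and
it has a component $\Sigma$ which is a sphere or a torus.

Since $M$ is aspherical and abelian subgroups of $\pi_1M$ are cyclic, $\Sigma$ is
null-homologous and separates $M$. Each side contains one of the balls, for
otherwise we could lower the energy by making $u$ constant on that side.
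\end{proof}

\begin{lemma}\label{cyclic}
Let $U\subset M$ be a connected open set such that $\pi_1U$ has cyclic or trivial
image in $\pi_1M$. Let $w\in W^{1,2}$ have compact support in $U$, with $0\leq w\leq1$
and $w=1$ on a unit ball. Then
\[
\log|\{w>0\}|\int|\nabla w|^2\geq c .
\]
\end{lemma}

\begin{proof}
The set $U$ lifts isometrically to $\tilde M/\langle\gamma\rangle$ for some deck
transformation $\gamma\neq1$. The axis of $\gamma$ is translated by a length
$\ell\geq1$. Let $\pi:\tilde M\to\mathbb R$ be the nearest point projection to the axis,
which is $1$-Lipschitz. Suppose that $\Omega\Subset U$ has volume $V\geq1$ and perimeter
$A$, and let $\tilde\Omega\subset\tilde M$ be the preimage of its lift. For an integer
$j\geq2$, the Sobolev inequality applied to
$\mathbf 1_{\tilde\Omega}\,(1-|\pi|/j\ell)_+$ gives $(jV)^{2/3}\leq C(jA+V)$. Taking $j$
to be a large multiple of $\sqrt V$ gives $A\geq c\sqrt V$.

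Apply this to $\{w>z\}$, whose volume we call $V(z)$. By the coarea formula and
the Cauchy--Schwarz inequality, $c\leq(-V'/V)\int_{\{w=z\}}|\nabla w|$ for almost every
$z\in(0,1)$. Take square roots, integrate in $z$, and use the Cauchy--Schwarz
inequality again.
\end{proof}

\medskip
\begin{proof}[Proof of Proposition \ref{neck}]
Let $v$ be given by Lemma \ref{smooth}. If the conclusion fails for a large $C$,
then $v$ takes values below $\frac15$ and above $\frac45$. Let $B^0,B^1$ be unit balls
centered at points where $v=\frac25$ and $v=\frac35$. Apply Lemma \ref{torus} to the
truncation of $10v-\frac92$ to $[0,1]$, obtaining $u$ and a surface $\Sigma$.

The manifold $M$ is irreducible, and every torus in it is compressible. So one
side $U$ of $\Sigma$ is a solid torus or is contained in a ball. On $U$, let $w_0$ be
$(1-3u)_+$ if $B^0\subset U$, and $(3u-2)_+$ if $B^1\subset U$. Put
\[
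w=w_0\cdot\min\big(1,(8-10v)_+\big).
\]
Then $w$ has compact support in $U$, it equals $1$ on one of the balls, and
$\int|\nabla w|^2\leq Ce$. Also $|\{w>0\}|\leq|\{v<\frac45\}|\leq t^2+Ce$. For small $c_1$
this contradicts Lemma \ref{cyclic}.
\end{proof}

\section{The curvature of a set of small capacity}

We write $b\asymp t^{-1/2}$ if $b\sqrt t$ lies between two fixed positive constants.

\begin{proposition}\label{mass}
There is $c_2>0$ with the following property for all large $t$ and
$b\asymp t^{-1/2}$. Let $f:M\to[0,1]$ be Lipschitz. Suppose that $|P-bg|\leq b/2$ on
$\{f<1\}$, that $|\{f\leq\frac1{10}\}|\geq1$, and that
\[
\int|\nabla f|^2+t\int_{\{f=1\}}W\leq e\leq\frac{c_2}{\log t}.
\]
Then
\[
\int_{\{f=1\}}\tr P\leq Cb\,(e\log t)^3 .
\]
\end{proposition}

\begin{proof}
We have $|\{f<1\}|\leq CIb^{-3/2}\leq t^2$. So Proposition \ref{neck} gives
$|\{f\geq\frac9{10}\}|\leq Ce\leq v_0$. Applying (\ref{sob}) to $(f-\frac9{10})_+$ shows that
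$E=\{f>\frac{19}{20}\}$ has volume at most $Ce^3$.

Let $m=\int_{\{f=1\}}\tr P$ and $R=C_1e\log t\leq1$, where $C_1\geq1$ is chosen below. The
other constants do not depend on $C_1$. By Lemma \ref{balls}, every ball of radius
$\rho\leq R$ satisfies
\[
\int_{B_\rho}\tr P\leq K\rho,\qquad K=C\Big(\frac mR+bR^2\Big).
\]
We claim that if $\Lambda\geq1$ and $\varphi$ is a Lipschitz function vanishing outside
$E$, then
\begin{equation}\label{trace}
\int_{\{\tr P\leq\Lambda\}}\varphi^2\tr P\leq CK\log(\Lambda/b)\int|\nabla\varphi|^2 .
\end{equation}
This is the classical argument for a potential with bounded Newtonian integral.
Let $\varrho=\mathbf 1_{\{\tr P\leq\Lambda\}}\tr P$ and
\[
w(x)=\int_{B_R(x)}\Big(\frac1d-\frac3{2R}+\frac{d^2}{2R^3}\Big)\varrho,\qquad d=d(x,\cdot).
\]
The kernel is decreasing, lies between $0$ and $1/d$, and vanishes to first order
at $d=R$. Laplacian comparison gives $-\Delta w\geq4\pi\varrho-3KR^{-2}$. We use
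$\int_{B_\rho}\varrho\leq C\Lambda\rho^3$ for $\rho\leq R\sqrt{b/\Lambda}$, and
$\int_{B_\rho}\varrho\leq K\rho$ for larger $\rho$. This gives
$0\leq w\leq w_*:=CK\log(\Lambda/b)$. Integration by parts yields
\[
\int\frac{\varphi^2(-\Delta w)}{w+w_*}\leq\int|\nabla\varphi|^2 .
\]
By (\ref{sob}), $\int\varphi^2\leq Ce^2\int|\nabla\varphi|^2\leq CR^2\int|\nabla\varphi|^2$. The claim
follows.

Let $\Lambda_i=8^it^{5N+3}$. Taking $\varphi=(20f-19)_+$ in (\ref{trace}), we see that
$\{\tr P\leq\Lambda_0\}$ contributes at most $CKe\log t$ to $m$. Now let $i\geq1$. On the
set $\{\Lambda_{i-1}<\tr P\leq\Lambda_i\}$, hypothesis (\ref{hyp}) gives
$\lambda_3\geq t^{-N}$, and hence $p\geq p_i:=2^it^{N+1}/3$. So the function
\[
\varphi_i=\min\big(1,(2p/p_i-1)_+\big)
\]
equals $1$ on this set. On its support $p>t^N$, so $f=1$ there, and (\ref{hyp})
again gives $\lambda_3\geq t^{-N}$. By Lemma \ref{ineq},
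\[
\int|\nabla\varphi_i|^2\leq\frac{Ct^N}{p_i}\int_{\{f=1\}}W\leq C2^{-i}e .
\]
Thus this set contributes at most $C2^{-i}(i+\log t)Ke$. Summing over $i$,
\[
m\leq CKe\log t\leq\frac{C}{C_1}(m+bR^3).
\]
Choosing $C_1$ large, and then $c_2$ small, gives $m\leq bR^3$.
\end{proof}

\section{Approach to hyperbolic in a pointwise sense}

\begin{proposition}\label{pinch}
For every $\delta>0$ there are arbitrarily large times $t$ and numbers
$b\asymp t^{-1/2}$ such that $|P-bg|\leq\delta b$ on all of $M$ at time $t$.
\end{proposition}

This follows by De Giorgi's iteration from a truncated form of (\ref{diss}). We
truncate in the space of curvature tensors and not on $M$. A cutoff on $M$ would
produce the integral of $H$, over which we have no control.

Fix a smooth nondecreasing function $\omega(x)\leq x$ which equals $x$ for $x\leq2$ and
is constant for $x\geq3$. Fix a smooth $\kappa:(0,\infty)\to[0,1]$ which vanishes only
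at $1$ and equals $1$ outside $(\frac12,\frac32)$. Given $b\in(0,1]$ and a time $t_1$, put
\[
\omega_b=b\,\omega(p/b),\qquad\xi_0=\frac{\Phi}{\omega_b}+\varepsilon\kappa(p/b),\qquad
\xi=\xi_0-C_2b^2(t-t_1).
\]
Note that $\xi_0$ is a function of $P/b$, and that its sublevel sets shrink to the
point $P=bg$.

\begin{lemma}\label{trunc}
There are positive universal constants $\varepsilon,C_2,k_0,c_3,c$ with the following
property. Let $0<k\leq k_0$. Let $\beta$ be smooth and convex, with $\beta=0$ on
$(-\infty,k]$ and $\beta'=1$ on $[2k,\infty)$, and put $y(t)=\int\omega_b\,\beta(\xi)$. If
$y\leq c_3b$ at some time in $[t_1,\,t_1+k/(C_2b^2)]$, then on the rest of this interval
\[
\frac{dy}{dt}\leq-c\int\beta'(\xi)\,W .
\]
\end{lemma}

\begin{proof}
We first prove a pointwise inequality for $\Psi=\omega_b\beta(\xi)$. By scaling we may
take $b=1$ and $t_1=0$, so that $0\leq C_2t\leq k$.

The function $\Phi$ has a minimum at $P=g$. Its Hessian there is at least that of
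$\tr P-3p$, so it is positive on trace-free tensors. By the Bianchi identity,
$|\nabla P|$ is controlled by the derivative of the trace-free part of $P$. So
(\ref{evol}) gives a universal $\delta_2\leq\frac12$ such that
\begin{equation}\label{near}
L\Phi\leq-c|\nabla P|^2+C\leq-cW+C\qquad\text{where }|P-g|\leq\delta_2 .
\end{equation}
Given $\varepsilon$, we can choose $\delta_1<\delta_2$ and a logarithmic cutoff
$\zeta=\zeta(|P-g|)\in[0,1]$ with $\zeta=0$ below $\delta_1$, $\zeta=1$ above $\delta_2$, and
$|\nabla\zeta|\leq\varepsilon|\nabla P|/|P-g|$. The Bianchi identity also gives
$Z^k=(P-g)_i^\ell\nabla_\ell P^{ik}$, so $|\nabla\zeta\cdot Z|\leq C\varepsilon W$. Take $\zeta$ times
the first inequality of Lemma \ref{ineq} plus $1-\zeta$ times (\ref{near}). For small
$\varepsilon$ this gives, everywhere,
\begin{equation}\label{cut}
L\Phi\leq-\dv(\zeta Z)-cW+C\omega(p).
\end{equation}
Choose $k_0\leq\varepsilon/6$ so small that $\xi_0\leq3k_0$ implies $|P-g|<\delta_1$.

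Where $|P-g|<\delta_1$ we have $\zeta=0$ and $\Psi=p\,\beta(\Theta/p-C_2t)$, with
$\Theta=\Phi+\varepsilon p\kappa(p)$. This is a convex function of $(\Theta,p)$, homogeneous of
degree one. Therefore
\[
L\Psi\leq\beta'\,(L\Theta-C_2p)+(\beta-\xi_0\beta')\,Lp .
\]
The last term is nonpositive, since $\beta\leq\xi_0\beta'$ and $Lp\geq0$. By (\ref{near})
and Lemma \ref{ineq} we get $L\Psi\leq-c\beta'W$, for $\varepsilon$ small and $C_2$ large.

Where $|P-g|\geq\delta_1$ we have $\xi>2k$, so that $\beta'=1$ and
\[
\Psi=\Phi+\omega(p)\big(\varepsilon\kappa(p)-k'-C_2t\big)
\]
for a constant $k'\in[k,2k]$. At a fixed time the second summand satisfies the
third statement of Lemma \ref{ineq} with $K=C\varepsilon$. So $L$ applied to it is at
most $C\varepsilon W+C\varepsilon\omega p^2-C_2\omega$. We add (\ref{cut}). Combining the two
regions and restoring the scale, we obtain
\[
L\Psi\leq-\dv(\zeta Z)-c\beta'W+C\varepsilon b\,p^2\,\mathbf 1_{\{p>3b\}},
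\]
where $c$ and $C$ do not depend on $\varepsilon$.

On $\{p>\frac32b\}$ we have $\kappa=1$, so $\beta'=1$ and $\Psi\geq\varepsilon b/2$. Hence this
set has volume at most $v_0$ as long as $y\leq2c_3b$, where $c_3=\varepsilon v_0/4$. By
Lemma \ref{high}, the last term then has integral at most $C\varepsilon\int\beta'W$. For
small $\varepsilon$ this proves the differential inequality, which in turn keeps
$y\leq c_3b$.
\end{proof}

\medskip
\begin{proof}[Proof of Proposition \ref{pinch}]
Assume $\delta\leq\frac12$, and fix $k\leq k_0$ such that $\xi_0\leq3k$ implies
$|P-bg|\leq\delta b$. Constants may now depend on $k$. Since $\sum1/n$ diverges,
(\ref{diss}) shows that the integral of $D$ over $[2^n,2^{n+1}]$ is $o(1/n)$ along a
subsequence. With Proposition \ref{growth}, this gives times $t_1\to\infty$ at which
\[
D(t_1)=o\Big(\frac1{t_1\log t_1}\Big),\qquad\int p^3\leq Ct_1^{-3/4}.
\]
For every $a>0$ we have $\int_{\{p<a\}}p^{3/2}\leq a^{1/2}\int p$ and
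$\int_{\{p>a\}}p^{3/2}\leq a^{-3/2}\int p^3$. So at time $t_1$ a set of the form
$\{C^{-1}\leq p\sqrt{t_1}\leq C\}$ carries at least half of $I$, and has volume at least
$ct_1^{3/4}$. By (\ref{diss}), on this set $\Phi\leq kp/4$ outside a subset of volume
$O(t_1^{1/2})$. Dividing the range of $p$ into finitely many short intervals, we
find $b\asymp t_1^{-1/2}$ with $|\{\xi\leq k/2\}|\geq1$ at time $t_1$.

All times considered below lie in $[t_1,\,t_1+k/(C_2b^2)]$, so they satisfy
$b\asymp t^{-1/2}$. On $\{\xi\leq2k\}$ we have $|P-bg|\leq b/2$ and
$|\nabla\xi|^2\leq Cb^{-2}W$. Apply Proposition \ref{mass} at time $t_1$ to the truncation
of $2\xi/k-1$ to $[0,1]$, with $e=Ct_1D(t_1)$. This gives
\begin{equation}\label{start}
\int_{\{\xi\geq k\}}\tr P=o(b)\qquad\text{at time }t_1 .
\end{equation}

Let $k_j=k(2-2^{-j})$ and $k_j'=\frac12(k_j+k_{j+1})$. Choose smooth convex $\beta_j$ with
$\beta_j=0$ below $k_j$ and $\beta_j'=1$ above $k_j'$. The corresponding integrals satisfy
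$y_j\leq2\int_{\{\xi\geq k_j\}}\tr P$. For large $t_1$ we construct times
$t_1=s_0\leq s_1\leq\cdots$ with
\[
s_{j+1}-s_j\leq\frac{2^{-j-1}k}{C_2b^2},\qquad y_j(s_j)\leq100^{-j}c_3b .
\]
The case $j=0$ is (\ref{start}). Given $s_j$, Lemma \ref{trunc} provides a time
$s_{j+1}$ in the allowed range at which
\[
\int_{\{\xi\geq k_j'\}}W\leq C2^jb^2\,y_j(s_j).
\]
At this time let $f$ be the truncation of $(\xi-k_j')/(k_{j+1}-k_j')$ to $[0,1]$. Then
\[
\int|\nabla f|^2+t\int_{\{f=1\}}W\leq e:=C\,8^j100^{-j}b .
\]
We check that $|\{f\leq\frac1{10}\}|\geq1$. For a large constant $A$, Proposition
\ref{growth} gives $\int_{\{p>Ab\}}p\leq(Ab)^{-1/2}I\leq\frac12\int p$, and hence
$\int\omega_b\geq ct^{1/4}$. On the other hand
$\int_{\{f>1/10\}}\omega_b\leq C2^jy_j\leq Cb$. Since $\omega_b\leq3b$, the set
$\{f\leq\frac1{10}\}$ has volume at least $ct^{3/4}$. So Proposition \ref{mass} applies,
and
\[
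y_{j+1}(s_{j+1})\leq Cb\,\big(8^j100^{-j}\,b\log t\big)^3\leq100^{-j-1}c_3b .
\]
The last inequality holds for all $j$ once $t_1$ is large, because $b\log t\to0$.

At the time $\lim s_j$ we have
$\int\omega_b(\xi-2k)_+\leq y_j\leq100^{-j}c_3b$ for every $j$. So $\xi\leq2k$, and hence
$\xi_0\leq3k$, on all of $M$.
\end{proof}

\section{A maximum principle estimate}

The reaction term in (\ref{evol}) leaves the differences $\lambda_i-\lambda_j$ unchanged
while the curvature decays. So the maximum principle alone does not preserve
pinching, and we combine it with (\ref{diss}). We also use the following theorem
of Belegradek \cite{Belegradek}: closed manifolds of dimension $n\geq3$ with a given
fundamental group, and with sectional curvature between two given negative
constants, form a precompact class in the Lipschitz topology. In particular their
diameters are bounded above and their injectivity radii are bounded below.

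Let $\bar p(t)$ be the mean value of $\frac13\tr P$ over $M$.

\begin{proposition}\label{improve}
There are universal $\delta,\tau>0$ such that if $b\leq1$ and $|P-bg|\leq\delta b$ at time
$s$, then for $\tau/10\leq b^2(t-s)\leq\tau$ we have $|P-bg|\leq2\delta b$ and
\begin{equation}\label{decay}
|\nabla^j(P-\bar pg)|\leq C_j\,\bar p^{\,1+j/2+1/5}\qquad(j\geq0).
\end{equation}
\end{proposition}

\begin{proof}
Rescale so that the curvature is near $-1$ and $s=0$; lengths are multiplied by
$\sqrt b$. Let $U=|P-g|^2$. If $\delta$ is small and $U\leq4\delta^2$, then (\ref{evol}) gives
\[
(\partial_t-\square)U\leq-|\nabla P|^2+C\delta .
\]
So $U\leq4\delta^2$ up to a time $\tau=c\delta$.

The derivatives are estimated as in \cite{Shi}. The curvature tensor is linear in
$P$, and the Christoffel symbols evolve by $P*\nabla P$. Therefore
\[
(\partial_t-\square)|\nabla P|^2\leq-|\nabla^2P|^2+C|\nabla P|^4+C .
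\]
For $A$ large and then $\delta$ small, the function $F=(A\delta^2+U)|\nabla P|^2$ satisfies
$(\partial_t-\square)F\leq-cF^2+C$. Hence $|\nabla P|^2\leq C/t$. Suppose that $j\geq2$ and that the
derivatives of order less than $j$ are bounded on a time interval. There
\[
(\partial_t-\square)|\nabla^jP|^2\leq-|\nabla^{j+1}P|^2+C|\nabla^jP|^3+C .
\]
The same argument with $F=(A+|\nabla^{j-1}P|^2)|\nabla^jP|^2$ bounds $\nabla^jP$ on a slightly
shorter interval. So all derivatives are bounded on $[\tau/10,\tau]$.

By Belegradek's theorem the rescaled metrics have bounded diameter and
injectivity radius bounded below. Let $P^\circ$ be the trace-free part of $P$. In the
rescaled metric, (\ref{diss}) gives $\int|P^\circ|^2\leq C\int\Phi\leq C\sqrt b$. Interpolation
with the bounds on higher derivatives gives $|\nabla^jP^\circ|\leq C_jb^{1/5}$. Since
$\nabla\tr P=-3\dv P^\circ$ and the diameter is bounded, the same estimate holds for
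$P-\bar pg$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pinch}, the hypothesis of Proposition \ref{improve} holds at
some time with $b$ as small as we like. Wherever (\ref{decay}) holds, (\ref{evol}) gives
\begin{equation}\label{ode}
\frac{d\bar p}{dt}=-2\bar p^{\,3}\big(1+O(\bar p^{\,1/5})\big),
\end{equation}
so $\bar p$ is decreasing and remains small. At the time $s+\tau/(2b^2)$, estimate
(\ref{decay}) shows that the hypothesis holds again with $b$ replaced by $\bar p$.
The new time interval overlaps the old one. By induction, (\ref{decay}) and
(\ref{ode}) hold for all large $t$.

It follows that $\bar p^{\,-2}=4t\,(1+O(t^{-1/10}))$. So
$h=(4t)^{-1}(g+O(t^{-1/10}))$, and $\tilde g=g/(2\sqrt t)$ satisfies
\[
\Big|\tilde\nabla^j\frac{\partial\tilde g}{\partial t}\Big|_{\tilde g}\leq C_j\,t^{-1-1/10}\qquad(j\geq0).
\]
The right side is integrable, so $\tilde g$ converges in every $C^j$ norm at the rate
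$t^{-1/10}$. The limit has constant sectional curvature
$-\lim2\sqrt t\,\bar p=-1$.
\end{proof}

\section{Conclusion}

Chow and Hamilton \cite{CH} observed that $\det P$ can reach zero in finite time
only if one sectional curvature tends to zero and another to $-\infty$ along a
common sequence of points. Theorem \ref{main} shows that at infinite time the same
degeneration, at a superpolynomial rate, is the only obstruction to smooth
convergence. We have not been able to exclude it. The configuration which escapes
Proposition \ref{mass} is curvature concentrated along an extremely thin tube in
which the other sectional curvatures almost vanish.

Long time existence is also not settled here. It is known in the case treated in
\cite{ACFM}, and for certain symmetric metrics on the solid torus by DeBlois, Knopf
and Young \cite{DKY}. The survey of Bryan, Ivaki and Scheuer \cite{BIS} describes
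these results and lists the conjecture as open. The preprint \cite{Liao} claims the
whole conjecture, but its maximum principle replaces $\tr\mathcal N$ by $|\nabla P|^2$, whereas
$\tr\mathcal N$ takes both signs. What now remains of the conjecture is to rule out finite
time singularities and to prove one polynomial bound of the form (\ref{hyp}).

\begin{thebibliography}{99}

\bibitem{AMMO} V. Agostiniani, C. Mantegazza, L. Mazzieri and F. Oronzio,
\emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{ACFM} B. Andrews, X. Chen, H. Fang and J. McCoy, \emph{Expansion of
co-compact convex spacelike hypersurfaces in Minkowski space by their curvature},
Indiana Univ. Math. J. \textbf{64} (2015), 635--662.

\bibitem{Belegradek} I. Belegradek, \emph{Lipschitz precompactness for closed
negatively curved manifolds}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1201--1208.

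\bibitem{BIS} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{Negatively curved
three-manifolds, hyperbolic metrics, isometric embeddings in Minkowski space and
the cross curvature flow}, in Differential Geometry in the Large, Cambridge Univ.
Press, 2020, 75--97.

\bibitem{Buckland} J. A. Buckland, \emph{Short-time existence of solutions to the
cross curvature flow on 3-manifolds}, Proc. Amer. Math. Soc. \textbf{134} (2006),
1803--1807.

\bibitem{CH} B. Chow and R. S. Hamilton, \emph{The cross curvature flow of
3-manifolds with negative sectional curvature}, Turkish J. Math. \textbf{28} (2004),
1--10.

\bibitem{DKY} J. DeBlois, D. Knopf and A. Young, \emph{Cross curvature flow on a
negatively curved solid torus}, Algebr. Geom. Topol. \textbf{10} (2010), 343--372.

\bibitem{HS} D. Hoffman and J. Spruck, \emph{Sobolev and isoperimetric inequalities
for Riemannian submanifolds}, Comm. Pure Appl. Math. \textbf{27} (1974), 715--727.

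\bibitem{KY} D. Knopf and A. Young, \emph{Asymptotic stability of the cross
curvature flow at a hyperbolic metric}, Proc. Amer. Math. Soc. \textbf{137} (2009),
699--709.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear
Elliptic Equations}, Academic Press, 1968.

\bibitem{Liao} W.-H. Liao, \emph{Long time existence of the cross curvature flow in
3-manifolds with negative sectional curvature}, arXiv:1608.06599.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian
manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$},
J. Differential Geom. \textbf{122} (2022), 259--269.

\end{thebibliography}

\end{document}
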